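\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
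\newcommand{\fz}{\mathfrak z}
\newcommand{\Gd}{G^{\mathrm{dom}}_1}
\newcommand{\Gr}{G^{\mathrm{ran}}_1}
\newcommand{\eqL}{\stackrel{\mathcal L}{=}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Symmetry groups of operator fractional Brownian fields\\ with prescribed exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Operator fractional Brownian fields are the Gaussian fields from $\R^m$ to $\R^n$ that have stationary increments and scale according to a pair of matrices $(E,H)$. Didier, Meerschaert and Pipiras found the pairs of domain and range symmetry groups that occur, for some choice of exponents, in dimensions $(m,1)$ and $(2,2)$. We determine the pairs that occur for each given $(E,H)$, in every dimension, assuming only the usual eigenvalue condition. For isotropic fields and for processes, the answer depends on the Jordan form of $H$, and the isotropic case has three exceptional quaternionic types. We deduce which matrices can be the unique range exponent of an isotropic field. We also show that, without Gaussianity, every pair of compact groups normalized by the exponents occurs.
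\end{abstract}

\section{Introduction}

Let $X=\{X(t)\}_{t\in\R^m}$ be a stochastically continuous random field with values in $\R^n$. Suppose that it is \emph{proper}: for $t\neq0$, no hyperplane carries the law of $X(t)$. The field is \emph{operator self-similar} (o.s.s.), with domain exponent $E$ and range exponent $H$, when
\begin{equation}\label{e:oss}
\{X(c^Et)\}_{t\in\R^m}\eqL\{c^HX(t)\}_{t\in\R^m},\qquad c>0.
\end{equation}
Here $E$ and $H$ are real matrices whose eigenvalues have positive real parts, $c^M=\exp(M\log c)$, and $\eqL$ refers to finite-dimensional distributions. An \emph{operator fractional Brownian field} (OFBF) is a centered Gaussian o.s.s.\ field with stationary increments. For $m=1$ one speaks of operator fractional Brownian motion (OFBM). Background on operator self-similarity can be found in Hudson and Mason (1982) and Li and Xiao (2011). Spectral representations of OFBM and OFBF are due to Didier and Pipiras (2011) and Baek et al.\ (2014).

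The \emph{domain and range symmetry groups} of $X$ are
\begin{align*}
\Gd(X)&=\{A\in GL(m,\R):\{X(At)\}\eqL\{X(t)\}\},\\
\Gr(X)&=\{B\in GL(n,\R):\{BX(t)\}\eqL\{X(t)\}\}.
\end{align*}
Didier and Pipiras (2012) listed the range groups of OFBM for $n=2,3$, and showed that the group is $\{\pm I\}$ for generic parameters. Didier, Meerschaert and Pipiras (2018, Theorem 3.1) found all pairs $(\Gd(X),\Gr(X))$ for OFBFs in dimensions $(m,1)$ and $(2,2)$, and some of the pairs in dimension $(m,2)$. They assumed the eigenvalue condition \eqref{e:eig} below and a full rank condition on the spectral measure, and they left general $(m,n)$ open.

In those results the exponents are chosen to fit the groups. We study the finer question of which symmetries are compatible with a \emph{given} scaling law, that is, the set
\[
\GG(E,H)=\{(\Gd(X),\Gr(X)):X\text{ is an OFBF with exponents }(E,H)\}.
\]
Theorem \ref{t:main} describes this set for all $m$, $n$ and all $(E,H)$ satisfying \eqref{e:eig}, with no rank condition. If $m\ge2$ and the domain group is not conjugate to $O(m)$, the only effect of the exponents is that $c^E$ and $c^H$ must normalize the two groups. In the other cases the Jordan form of $H$ can force additional range symmetries. The range group is a product of orthogonal, unitary and symplectic groups. Each factor comes with a real, complex or quaternionic block of $H$, and we find the exact conditions on these blocks. Taking the union over the exponents also answers the question for general $(m,n)$ (Corollary \ref{c:union}).

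The main step is the analysis of a single block (Proposition \ref{p:one}). Its closest precedent is a theorem of Hsin (2000): a complex matrix $T$ of size $N\ge3$ is similar to one with no nontrivial reducing subspace if and only if $T$ satisfies no quadratic equation and $\operatorname{rank}(T-\lambda I)\ge N/2$ for all $\lambda$. We need the real and quaternionic cases too, and must also exclude antilinear symmetries and symmetries that do not commute with $H$. We count dimensions of fixed point sets, a method for generic stabilizers that goes back to Andreev et al.\ (1967). On the domain side we use the orbit argument of Meerschaert and Veeh (1995), as did Didier et al.\ (2018).

There are three applications and complements. We make the classification explicit in dimension $(2,2)$. We show that $H$ can be the unique range exponent of an isotropic OFBF exactly when none of its eigenvalues has geometric multiplicity above $(n+1)/2$. Finally, we solve the same classification problem for o.s.s.\ fields with stationary increments that need not be Gaussian (Theorem \ref{t:poisson}).

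\section{Preliminaries}

We write $M^*$ for the adjoint of a matrix, $\cS'$ for the algebra of real matrices that commute with a set $\cS$, and $\cong$ for conjugacy of matrix groups. The Lie algebra of a compact matrix group $\cK$ is $T(\cK)$. All algebras contain the identity. As in Didier et al.\ (2018), we assume
\begin{equation}\label{e:eig}
0<\min\Re\eig(H)\le\max\Re\eig(H)<\min\Re\eig(E).
\end{equation}
Remark \ref{r:critical} discusses the one case that this leaves out.

Both symmetry groups of an o.s.s.\ field are compact (Didier et al.\ (2017), Proposition 2.1). Under \eqref{e:eig}, an OFBF has covariance
\[
\mathbb EX(s)X(t)^*=\int_{\R^m\setminus\{0\}}(e^{i\langle s,x\rangle}-1)(e^{-i\langle t,x\rangle}-1)F(dx)
\]
for a unique measure $F$ with Hermitian positive semidefinite values. This measure integrates $\|x\|^2/(1+\|x\|^2)$ and satisfies
\begin{equation}\label{e:hom}
F(-dx)=\overline{F(dx)},\qquad F(c^{E^*}dx)=c^{-H}F(dx)c^{-H^*}
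\end{equation}
(Baek et al.\ (2014), Theorem 3.1). By uniqueness, $A\in\Gd(X)$ if and only if $A^*$ preserves $F$, and $B\in\Gr(X)$ if and only if $BFB^*=F$. In particular,
\begin{equation}\label{e:rev}
-I\in\Gd(X)\iff F\text{ is real}.
\end{equation}

Conversely, put $H_E=H+\frac12\tr(E)I$. Let $f$ be a smooth function on $\R^m\setminus\{0\}$, with Hermitian positive definite values, such that
\[
f(-x)=\overline{f(x)},\qquad f(c^{E^*}x)=c^{-H_E}f(x)c^{-H_E^*}.
\]
Then $F(dx)=f(x)dx$ satisfies \eqref{e:hom}. The images of a suitable compact set under $2^{kE^*}$, $k\in\mathbb Z$, cover $\R^m\setminus\{0\}$ and have masses $O(\|2^{-kH}\|^2)$. Hence \eqref{e:eig} gives the integrability condition, and positivity of $f$ gives properness. We call the resulting OFBF \emph{regular}. Regular fields satisfy the rank condition of Didier et al.\ (2018).

A matrix $M$ \emph{normalizes} a group $\cK$ if $c^M\cK c^{-M}=\cK$ for all $c>0$. By \eqref{e:oss}, $E$ normalizes $\Gd(X)$ and $H$ normalizes $\Gr(X)$. The next lemma is the usual construction of commuting exponents (see Didier et al.\ (2017)).

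\begin{lemma}\label{l:comm}
If $M$ normalizes a compact group $\cK$, then the Haar average $M_0=\int_{\cK}AMA^{-1}dA$ commutes with $\cK$, and $M-M_0\in T(\cK)$. Moreover, $c^M\in c^{M_0}\cK$, and the eigenvalues of $M$ and $M_0$ have the same real parts.
\end{lemma}
\begin{proof}
For $A\in\cK$, the curve $e^{sM}Ae^{-sM}A^{-1}$ lies in $\cK$, so $M-AMA^{-1}\in T(\cK)$. Averaging gives the first claim. Thus $M-M_0$ commutes with $M_0$ and has imaginary eigenvalues, which gives the rest.
\end{proof}

Suppose that $E$ normalizes $\cG$ and $H$ normalizes $\cR$, both compact. By the lemma, a field with domain symmetries $\cG$ and range symmetries $\cR$ has exponents $(E,H)$ if and only if it has exponents $(E_0,H_0)$.

We now introduce the groups that appear in the classification. Following Meerschaert and Veeh (1995), a compact group $\cG\subseteq GL(m,\R)$ is \emph{maximal} if it contains every invertible $A$ such that $Ax\in\cG x$ for all $x$.

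Let $\F$ be $\R$, $\C$ or the quaternions $\HH$. The algebra $M(d,\F)$ acts on $\F^d$ from the left, and scalars act from the right. We regard all these maps as real matrices. Let $U(k,\F)$ denote $O(k)$, $U(k)$ or $Sp(k)$, respectively. A group $\cR\subseteq GL(n,\R)$ is \emph{classical} if, in some linear coordinates,
\begin{equation}\label{e:classical}
\R^n=\bigoplus_{j=1}^q\F_j^{d_j\times k_j},\qquad \cR=\prod_{j=1}^qU(k_j,\F_j),
\end{equation}
with the factors acting by right multiplication. Its commutant is
\begin{equation}\label{e:A}
\cA=\cR'=\bigoplus_{j=1}^qM(d_j,\F_j),
\end{equation}
acting by left multiplication. In these coordinates $\cR=\cA'\cap O(n)$ and $\cA''=\cA$. By the structure theorem for real matrix $*$-algebras, every subalgebra of $M(n,\R)$ that is closed under transposition has the form \eqref{e:A} in some orthonormal coordinates (see Murota et al.\ (2010)).

If $H$ normalizes $\cR$, then $H_0\in\cA$, say $H_0=(H_1,\dots,H_q)$. The triples $(\F_j,d_j,H_j)$ are the \emph{blocks} of $(\cR,H)$.

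For $M\in M(d,\F)$, define a complex matrix $M^\C$ of size $N$ as follows. If $\F=\R$ or $\C$, it is $M$ itself and $N=d$. If $\F=\HH$, it is the matrix of $M$ on $\HH^d=\C^{2d}$ and $N=2d$. The \emph{Weyr number} $w_\iota$, for $\iota=(\lambda,l)$, is the number of Jordan blocks of $M^\C$ with eigenvalue $\lambda$ and size at least $l$. The nonzero Weyr numbers form a partition $w(M)$ of $N$. Its largest part is the largest geometric multiplicity of an eigenvalue of $M^\C$, and its number of parts is the degree of the minimal polynomial of $M^\C$. For complex matrices $M_1,M_2$ with Weyr numbers $a,b$, the Frobenius formula reads
\begin{equation}\label{e:frob}
\dim_\C\{Y:YM_1=M_2Y\}=a\cdot b:=\sum_\iota a_\iota b_\iota
\end{equation}
(Gantmacher (1959), Chapter VIII).

\begin{definition}\label{d:bal}
A block $(\F,d,M)$ is \emph{trivial} if $\F=\R$ and $d=1$. It is \emph{weakly balanced} if $N=1$ or $M^\C$ is not scalar. It is \emph{balanced} if one of the following holds:
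\begin{itemize}
\item[(a)] it is trivial;
\item[(b)] $\F=\R$, $d=2$ and $M$ is not scalar;
\item[(c)] $\F=\C$, $d=2$ and the eigenvalues of $M^\C$ satisfy $(\lambda_1-\lambda_2)^2\notin\R$;
\item[(d)] $w(M)$ has at least three parts, none larger than $N/2$, and, when $\F=\HH$,
\begin{equation}\label{e:exc}
w(M)\notin\{(2,1,1),\ (2,2,2),\ (4,2,2)\}.
\end{equation}
\end{itemize}
\end{definition}

\section{Main results}

\subsection{On range symmetries for a given exponent}

Let $\cS$ be a set of real matrices, each symmetric or skew-symmetric, whose span contains a symmetric positive definite matrix $\Sigma$. Let $\Stab(\cS)$ be the group of all $B$ with $BSB^*=S$ for $S\in\cS$. Let $\alg(\cS)$ be the real algebra generated by the matrices $S\Sigma^{-1}$, $S\in\cS$.

\begin{lemma}\label{l:stab}
The group $\Stab(\cS)$ is classical, and $\alg(\cS)$ is its commutant. In particular, $\alg(\cS)$ does not depend on $\Sigma$. If $\cS\subseteq\cA$, with $\cR$ and $\cA$ as in \eqref{e:classical} and \eqref{e:A}, then $\Stab(\cS)=\cR$ if and only if $\alg(\cS)=\cA$.
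\end{lemma}
\begin{proof}
Put $W=\Sigma^{1/2}$. Then $B\in\Stab(\cS)$ if and only if $W^{-1}BW$ is orthogonal and commutes with every $W^{-1}SW^{-1}$. These matrices generate $W^{-1}\alg(\cS)W$, which is therefore closed under transposition. Now apply the structure theorem. For the last claim, note that $W\in\cA$, so conjugation by $W$ preserves $\cA$ and $\cR$.
\end{proof}

Take for $\cS$ the real and imaginary parts of the values of $F$ on Borel sets bounded away from $0$. Their span contains $\mathbb EX(t)X(t)^*$. Hence the range group of every OFBF is classical.

For isotropic fields and for processes, $\cS$ will come from a single curve. Fix $\cA$ as in \eqref{e:A} and $H\in\cA$. For a Hermitian positive semidefinite matrix $\Delta=\Sigma+i\Omega$ with $\Sigma,\Omega\in\cA$, put
\[
\cS_H(\Delta)=\{e^{sH}\Sigma e^{sH^*},\ e^{sH}\Omega e^{sH^*}:s\in\R\}.
\]
Here $\Sigma$ and $\Omega$ are real matrices, and $i$ is unrelated to the fields $\F_j$. We say that $\Delta$ \emph{generates} $\cA$ if the span of $\cS_H(\Delta)$ contains a positive definite matrix and $\alg(\cS_H(\Delta))=\cA$. Let $\cP$ be the convex set of all positive definite $\Delta$ of this form, and let $\cP_0$ be its subset where $\Omega=0$.

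Generation means that finitely many products of the matrices $S\Sigma^{-1}$ span $\cA$. It is thus expressed by the nonvanishing of a determinant, which is a rational function of $\Delta$. This has two consequences.
\begin{itemize}
\item[(G1)] In each of $\cP_0$ and $\cP$, the set of generating elements is either empty or open and of full measure.
\item[(G2)] If a semidefinite $\Delta$ generates $\cA$, so does $\Delta+\varepsilon I$ for small $\varepsilon>0$. (Use the same linear combination to obtain the positive definite matrix, and the same products.)
\end{itemize}

\begin{proposition}\label{p:one}
Let $\cA=M(d,\F)$ and $H\in\cA$.
\begin{itemize}
\item[(i)] Some $\Delta\in\cP_0$ generates $\cA$ if and only if $(\F,d,H)$ is balanced.
\item[(ii)] Some $\Delta\in\cP$ generates $\cA$ if and only if $(\F,d,H)$ is weakly balanced.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\cQ$ be $\cP_0$ or $\cP$, and let $L$ be its real span. If $\F=\C$, adding an imaginary scalar to $H$ changes neither $\cS_H(\Delta)$ nor the conditions in Definition \ref{d:bal}. In that case we assume that $\tr H^\C$ is real.

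Let $\widetilde Z$ be the group of invertible maps of $\F^d$ that commute with $H$ and are $\F$-linear, or else antilinear when $\F=\C$. Let $\K$ be the center of $\cA$, so $\K=\C$ if $\F=\C$ and $\K=\R$ otherwise. Let $Z$ be the quotient of $\widetilde Z$ by the scalars of modulus one in $\K$, and let $\fz$ be its Lie algebra. The group $Z$ acts on $\cQ$ by $\Delta\mapsto g\Delta g^*$. The action is proper, because the general linear group acts properly on positive definite matrices.

\medskip\noindent\textbf{Step 1.} \emph{If $\Delta\in\cQ$ generates $\cA$, its stabilizer in $Z$ is trivial. Otherwise, the stabilizer contains an involution.}

An element of $\widetilde Z$ that fixes $\Delta$ lies in $\Stab(\cS_H(\Delta))$. If $\Delta$ generates, this group consists of the right multiplications by $U(1,\F)$. Those that lie in $\widetilde Z$ belong to $\K$.

Now suppose that $\cB=\alg(\cS_H(\Delta))\neq\cA$. After the change of basis $\Sigma^{1/2}\in\cA$ we have $\Sigma=I$. Then $\cB$ is closed under transposition, and $\Stab(\cS_H(\Delta))$ consists of the orthogonal elements of $\cB'$. The matrix $H$ normalizes this group, since $S\mapsto e^{sH}Se^{sH^*}$ permutes $\cS_H(\Delta)$. By Lemma \ref{l:comm},
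\[
H=\widehat H+K,\qquad \widehat H\in\cB,\quad K=-K^*\in\cD:=\cA\cap\cB'.
\]
It suffices to find an orthogonal $g\in\cB'\setminus\K$, linear or antilinear as above, that commutes with $K$ and has $g^2\in\K$.

Suppose first that $\cD\neq\K$. Choose a symmetric or skew-symmetric $Y\in\cD\setminus\K$, taking $Y=K$ if $K\notin\K$. Then $Y$ commutes with $K$. The commutative $*$-algebra $\K[Y]$ is a product of copies of $\R$ and $\C$, and it is larger than $\K$. So it contains an orthogonal $g\notin\K$ with $g^2=\pm I$.

Suppose next that $\cD=\K$. Since $\cB\ne\cA$, the algebra $\cB'$ is strictly larger than $\cA'$, the algebra of right multiplications by $\F$. If $\F=\R$ or $\HH$, then $\cA'$ is central simple over $\R$. This gives $\cB'=\cA'\otimes\cD=\cA'$, a contradiction. Hence $\F=\C$, and $\cB'$ contains a nonzero antilinear map $g$. Both $g^*g$ and $g^2$ lie in $\cD=\C$, so we can rescale $g$ to be orthogonal. Since $g$ commutes with $\widehat H$, the trace of $\widehat H^\C$ is real. Thus $K$ is an imaginary scalar with real trace, and $K=0$. This completes Step 1.

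\medskip
For an involution $g\in Z$, let $L^-$ and $\fz^-$ be its $(-1)$-eigenspaces on $L$ and $\fz$. By Step 1, (G1) and Lemma \ref{l:inv}, a generating $\Delta\in\cQ$ exists if and only if
\begin{equation}\label{e:kappa}
\kappa(g):=\dim L^--\dim\fz^->0\quad\text{for every involution }g\in Z.
\end{equation}

\noindent\textbf{Step 2.} \emph{The dimensions are those in Table \ref{tab:dim}.}

\begin{table}[ht]
\centering
\begin{tabular}{llccc}\hline
type & representative & $\dim\fz^-$ & $\dim L^-$ for $\cP_0$ & $\dim L^-$ for $\cP$\\\hline
I & linear, $g^2=I$ & $2\rho\,a\cdot b$ & $\rho|a||b|$ & $2\rho|a||b|$\\
II & $\F=\R$, $g^2=-I$ & $2\,a\cdot b$ & $|a||b|+N/2$ & $2|a||b|$\\
III & $\F=\HH$, $g^2=-I$ & $2\,a\cdot b$ & $|a||b|-N/2$ & $2|a||b|$\\
IV & $\F=\C$, antilinear, $g^2=\pm I$ & $w\cdot w-1$ & $N(N\mp1)/2$ & $N^2$\\\hline
\end{tabular}
\caption{Involutions of $Z$. Here $\rho=\dim_\R\K$ and $w=w(H)$.}\label{tab:dim}
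\end{table}

The four types are exhaustive. Indeed, when $\F=\C$, a linear representative can be rescaled so that $g^2=I$. The square of an antilinear one commutes with it and is therefore real. Since $g$ fixes a point of the convex set $\cP_0$, we may assume that it is orthogonal. Identify $\Delta$ with $\Sigma+\Omega$. Then $L$ is the symmetric part of $\cA$ for $\cP_0$ and all of $\cA$ for $\cP$, and $g$ acts by conjugation.

In types I--III, $g^\C$ has two eigenspaces. Let $a$ and $b$ be the Weyr numbers of $H^\C$ on them, and let $|a|,|b|\ge1$ be their dimensions. Then $a+b=w$, and $|a|=|b|=N/2$ in types II and III. A matrix anticommutes with $g$ when it exchanges the eigenspaces. For $\F\ne\C$ we have $\cA\otimes\C=M(N,\C)$. So in all cases the real dimensions are $\rho$ times the corresponding complex dimensions in $M(N,\C)$. With \eqref{e:frob}, this gives $\dim\fz^-$ and the last column.

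For $\cP_0$ and type I, a symmetric matrix that exchanges the eigenspaces is determined by one off-diagonal block. In types II and III, the symmetric part of $\cA$ has dimension $N(N+1)/2$ and $N(N-1)/2$, respectively. Its elements that commute with $g$ are the complex Hermitian matrices of size $N/2$, which form a space of dimension $N^2/4$.

In type IV, conjugation by $g$ is an antilinear involution of $\cA$ and of the commutant of $H$ in $\cA$. Its $(-1)$-eigenspaces have real dimensions $N^2$ and $w\cdot w$. The second contains the imaginary scalars, which are factored out in $\fz$. The Hermitian matrices that commute with $g$ are the real symmetric ones if $g^2=I$, and the quaternionic Hermitian ones if $g^2=-I$. These spaces have dimension $N(N\pm1)/2$.

\medskip\noindent\textbf{Step 3.} \emph{Proof of (ii).}

In type IV, $\kappa=N^2-w\cdot w+1>0$. In types I--III, $\kappa=2\rho(|a||b|-a\cdot b)$. This is positive unless $a$ and $b$ are supported on the same single index, that is, unless $H^\C$ is scalar. For scalar $H^\C$, an involution of type I--III exists exactly when $N\ge2$, and it has $\kappa=0$.

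\medskip\noindent\textbf{Step 4.} \emph{Proof of (i).}

Suppose that some $\Sigma\in\cP_0$ generates, and take $\Sigma=I$. Then $H^\C$ and its adjoint generate $M(N,\C)$. If $\ker(H^\C-\lambda)$ has dimension above $N/2$, it meets $\ker((H^\C)^*-\bar\lambda)$ nontrivially, and so $N=1$. If $w$ has at most two parts, some $Y=H^\C-\lambda I$ has a scalar square. Then $YY^*+Y^*Y$ commutes with $Y$ and $Y^*$, so it is scalar. Hence $I,Y,Y^*,YY^*$ span $M(N,\C)$, and $N\le2$. It remains to decide the following three cases.

\emph{Case 1: $d=1$.} The symmetric elements of $\cA$ are real scalars. So generation holds exactly for $\F=\R$.

\emph{Case 2: $d=N=2$ and $w=(1,1)$.} Types I and II have $\kappa=\rho$ and $\kappa=2$. Type IV has $\kappa=2$ if $g^2=-I$, and $\kappa=0$ if $g^2=I$. So \eqref{e:kappa} fails exactly when $\F=\C$ and $H^\C$ is similar to a real matrix. Since $H^\C$ is not scalar and has real trace, this means that its discriminant is real. We obtain (b) and (c) of Definition \ref{d:bal}.

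\emph{Case 3: $w$ has at least three parts, none larger than $N/2$.} Put $x_\iota=a_\iota/w_\iota$ for $w_\iota\ne0$. We use the identity
\[
|a||b|-2\,a\cdot b=\frac12\sum_{\iota,\iota'}w_\iota w_{\iota'}(x_\iota-x_{\iota'})^2+\sum_\iota w_\iota(N-2w_\iota)x_\iota(1-x_\iota),
\]
which follows by expanding. It is the device used by Kac (1980) for the fundamental region of a quiver. All terms on the right are nonnegative. If they all vanished, every $x_\iota$ would equal $|a|/N\in(0,1)$. Then every part would equal $N/2$, which is impossible with three parts. So $\kappa>0$ in types I and II.

In type IV,
\[
2\kappa\ge\sum_\iota w_\iota(N-2w_\iota)-N+2.
\]
For odd $N$, each factor $N-2w_\iota$ is at least $1$. For even $N$, the parts below $N/2$ add up to at least $N/2$ and have $N-2w_\iota\ge2$. In both cases the sum is at least $N$, so $\kappa>0$.

In type III, $N=2d$ and
\[
2\kappa=2d(d-1)-4\,a\cdot b=\sum_\iota\big\{w_\iota(d-1-w_\iota)+(a_\iota-b_\iota)^2\big\}.
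\]
By the quaternionic Jordan form (see Zhang (1997)), $H$ is similar over $\HH$ to a Jordan matrix $J\in M(d,\C)$. Any Jordan block of $J$ may be replaced by its conjugate, and $H^\C$ is similar to $J\oplus\bar J$. In particular, each odd value occurs an even number of times in $w$. For each nonreal pair $\lambda,\bar\lambda$, assign the Jordan blocks of $J$, in decreasing order of size, alternately to $\lambda$ and $\bar\lambda$. Left multiplication by the imaginary unit of $\C\subset\HH$ is then of type III, with $|a_\iota-b_\iota|\le1$ for all $\iota$. Since $a_\iota-b_\iota$ always has the parity of $w_\iota$, the minimum of $2\kappa$ over type III is
\[
D=\sum_\iota\eta(w_\iota),\qquad \eta(v)=v(d-1-v)+1_{\{v\text{ odd}\}}.
\]

Suppose that no part equals $d$. Then $D\ge0$, with equality exactly when all parts equal $d-1$ and are even. In that case $d-1$ divides $2d$, so $d=3$ and $w=(2,2,2)$.

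Suppose that a part equals $d$. It is the only such part, so $d$ is even and $\eta(d)=-d$. The other parts add up to $d$. If one of them is $d-1$, the remaining one is $1$. The parity property then gives $w=(2,1,1)$, for which $D=0$. Otherwise each of them satisfies $\eta(v)\ge v$, with equality exactly for $v=d-2$. So $D\ge0$, with equality exactly when all the other parts equal $d-2$. In that case $d-2$ divides $d$, so $d=4$ and $w=(4,2,2)$.

Thus $D>0$ if and only if \eqref{e:exc} holds.
\end{proof}

When there are several blocks, one more obstruction appears.

\begin{proposition}\label{p:many}
Let $\cA$ be as in \eqref{e:A}, and let $H=(H_1,\dots,H_q)\in\cA$ have eigenvalues with positive real parts. Some $\Delta\in\cP_0$ generates $\cA$ if and only if all blocks are balanced and
\begin{equation}\label{e:distinct}
\text{the numbers $H_j$ of the trivial blocks are pairwise distinct.}
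\end{equation}
The same holds for $\cP$, with ``weakly balanced'' in place of ``balanced''.
\end{proposition}
\begin{proof}
Write $\Delta=(\Delta_1,\dots,\Delta_q)$ and $\cB=\alg(\cS_H(\Delta))$. The projection of $\cB$ on the $j$th factor is $\alg(\cS_{H_j}(\Delta_j))$. So the conditions of Proposition \ref{p:one} are necessary. In a trivial block, the generators $e^{sH}\Sigma e^{sH^*}\Sigma^{-1}$ and $e^{sH}\Omega e^{sH^*}\Sigma^{-1}$ have components $e^{2sH_j}$ and $0$. If \eqref{e:distinct} fails, two components therefore agree throughout $\cB$, and $\cB\ne\cA$.

For the converse, differentiation at $s=0$ shows that $\cB$ contains
\[
Y=(H+\Sigma H^*\Sigma^{-1})^2-(\Omega\Sigma^{-1})^2.
\]
With $W_j=\Sigma_j^{1/2}$, the real trace of its component $Y_j$ on $\F_j^{d_j}$ is
\[
\tau_j=2\tr(H_j^2)+2\|W_j^{-1}H_jW_j\|_2^2+\|W_j^{-1}\Omega_jW_j^{-1}\|_2^2,
\]
where $\|\cdot\|_2$ is the Frobenius norm. For a trivial block, $\tau_j=4H_j^2$.

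For a nontrivial block, the rational function $\tau_j$ of $\Delta_j$ is not constant. In $\cP$, this is seen by varying $\Omega_j$. In $\cP_0$, the block is balanced, so $d_j\ge2$ and $H_j$ is not central. Hence there is a vector $v$ such that $v$ and $H_jv$ are independent over $\F_j$. We can choose $\Sigma_j$ with $\|W_j^{-1}v\|=1$ and $\|W_j^{-1}H_jv\|$ arbitrarily large, so $\tau_j$ is unbounded.

By Proposition \ref{p:one}, (G1) and \eqref{e:distinct}, we can now choose generating $\Delta_j$ with distinct $\tau_1,\dots,\tau_q$. Then $\cB$ maps onto each simple factor of $\cA$, and the kernels are maximal ideals of $\cB$. If the $j$th and $l$th kernels were equal, an isomorphism of the two factors would take $Y_j$ to $Y_l$. This would give $\tau_j=\tau_l$, because $\F^d$ is the only simple $M(d,\F)$-module. So the kernels are distinct, and $\cB=\cA$ by the Chinese remainder theorem.
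\end{proof}

\begin{remark}
The whole curve $e^{sH}\Omega e^{sH^*}$ is needed in $\cS_H(\Delta)$. Take $n=3$, $\Sigma=I$ and $H=hI+K$, where $K$ and $\Omega$ are infinitesimal rotations about perpendicular axes and $\Omega$ is small. The matrices $e^{sH}\Sigma e^{sH^*}$ are scalar, and the matrices $e^{sK}\Omega e^{-sK}$ generate $M(3,\R)$. So the stabilizer is $\{\pm I\}$, although $\Omega$ has an infinite orthogonal centralizer. The centralizer formulas in the arXiv versions of Didier and Pipiras (2012, Theorem 3.1) and Didier et al.\ (2018, Proposition 3.2) test the imaginary part at $s=0$ only, and need this amendment for $n\ge3$. We do not use them.
\end{remark}

\subsection{On domain symmetries for a given exponent}

The domain group $\cG$ of an OFBF is maximal (Didier et al.\ (2018), Proposition 3.3). To recall the reason, take coordinates with $\cG\subseteq O(m)$. A matrix $A$ with $Ax\in\cG x$ for all $x$ is orthogonal and preserves every $\cG$-invariant function. One such function is the Fourier transform of $\|x\|^2(1+\|x\|^2)^{-1}F(dx)$, so $A$ preserves $F$.

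The next lemma adapts the descending chain argument of Meerschaert and Veeh (1995). We write $e_1,\dots,e_m$ for the standard basis, and $\pm\cG x=\cG x\cup(-\cG x)$.

\begin{lemma}\label{l:orbits}
Let $m\ge2$, and let $\cG\subsetneq O(m)$ be compact and maximal. For all large $p$ there are $x_1,\dots,x_p\in S^{m-1}$ such that
\begin{itemize}
\item[(a)] the sets $\pm\cG x_j$ are pairwise disjoint and contain no $e_k$;
\item[(b)] if $-I\notin\cG$, then $-x_j\notin\cG x_j$ for every $j$;
\item[(c)] $\cG=\{A\in O(m):A\cG x_j=\cG x_j\text{ for }j=1,\dots,p\}$.
\end{itemize}
\end{lemma}
\begin{proof}
An orbit with an interior point is open and closed, so it is the whole sphere. Maximality would then give $\cG=O(m)$. Hence all orbits are nowhere dense.

If $-I\notin\cG$, maximality gives a point $x$ with $-x\notin\cG x$. By polynomial approximation and averaging, some $\cG$-invariant polynomial $P$ has $P(x)\ne P(-x)$. By analyticity this inequality holds on a dense open subset of the sphere. So, given points that satisfy (a) and (b), the admissible choices of a further point are dense.

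Let $\cK_p\supseteq\cG$ be the compact group on the right of (c). If $A\in\cK_p\setminus\cG$, the open set $\{x\in S^{m-1}:Ax\notin\cG x\}$ is nonempty by maximality. An admissible $x_{p+1}$ in this set gives $\cK_{p+1}\subsetneq\cK_p$. A strictly decreasing sequence of compact Lie groups is finite, so eventually $\cK_p=\cG$. Adding admissible points preserves this equality.
\end{proof}

\begin{proposition}\label{p:aniso}
Let $m\ge2$. Let $\cG\not\cong O(m)$ be compact and maximal, and let $\cR$ be classical. Suppose that $E$ commutes with $\cG$ and $H$ commutes with $\cR$. If $-I\notin\cG$, assume that some block is nontrivial. If $-I\in\cG$, assume that all blocks with $d_j=1$ are trivial. Then some regular OFBF with exponents $(E,H)$ has symmetry groups $(\cG,\cR)$.
\end{proposition}
\begin{proof}
Use the coordinates \eqref{e:classical} in $\R^n$. In $\R^m$, start from a $\cG$-invariant inner product and put $\langle x,y\rangle_0=\int_0^1\langle r^Ex,r^Ey\rangle\,dr/r$. This inner product is $\cG$-invariant, and $2\langle Ex,x\rangle_0=\langle x,x\rangle$. In orthonormal coordinates for it, $\cG\subseteq O(m)$, $E^*$ commutes with $\cG$, and $E+E^*$ is positive definite. Hence $(r,\theta)\mapsto r^{E^*}\theta$ is a diffeomorphism of $(0,\infty)\times S^{m-1}$ onto $\R^m\setminus\{0\}$, and $\|r^{E^*}\theta\|>1$ exactly when $r>1$.

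Take $x_1,\dots,x_p$ from Lemma \ref{l:orbits}, with $p\ge\dim\cA$. Choose Hermitian matrices $C_j=S_j+i\Omega_j$, with $S_j,\Omega_j\in\cA$, such that
\begin{itemize}
\item the $S_j$ and $\Omega_j$ together generate the algebra $\cA$;
\item the numbers $\tr C_j$ are negative and distinct;
\item all $\Omega_j$ are nonzero if $-I\notin\cG$, and all are zero if $-I\in\cG$.
\end{itemize}
This is possible. If $-I\notin\cG$, then $\cA$ has nonzero skew-symmetric elements. If $-I\in\cG$, then $\cA$ is generated by its symmetric elements, as is true of $\R$ and of $M(d,\F)$ for $d\ge2$. The traces can be adjusted by adding multiples of $I$.

Let $\chi$ be smooth, with $\chi(0)=1$, strictly decreasing on $[0,1]$ and zero on $[1,\infty)$. Put $\beta_j(\theta)=\chi(\operatorname{dist}(\theta,\cG x_j)^2/\delta^2)$, using the geodesic distance. Orbits are compact submanifolds, so $\beta_j$ is smooth for small $\delta$. We also take $\delta$ so small that the closed $\delta$-neighborhoods of the distinct orbits among $\cG x_j$, $-\cG x_j$ are disjoint and contain no $e_k$. Define
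\[
\Lambda(\theta)=\begin{cases}
\sum_j\beta_j(\theta)C_j,&-I\in\cG,\\[2pt]
\sum_j\{\beta_j(\theta)C_j+\beta_j(-\theta)\overline{C_j}\},&-I\notin\cG,
\end{cases}
\qquad f(r^{E^*}\theta)=r^{-H_E}e^{\Lambda(\theta)}r^{-H_E^*}.
\]
Then $f$ is the density of a regular OFBF $X$ with exponents $(E,H)$. It is $\cG$-invariant and takes values in $\cA+i\cA$. So $\cG\subseteq\Gd(X)$ and $\cR\subseteq\Gr(X)$.

Let $B\in\Gr(X)$. Since $f(e_1)=I$, the matrix $B$ is orthogonal. It commutes with $f(x_j)=e^{C_j}$, hence with $S_j$ and $\Omega_j$. So $B\in\cA'\cap O(n)=\cR$.

Let $A^*\in\Gd(X)$. By compactness $|\det A|=1$, so $f(Ax)=f(x)$ for $x\neq0$. The determinant
\[
\det f(r^{E^*}\theta)=r^{-2\tr H_E}e^{\tr\Lambda(\theta)}
\]
equals $1$ at each $e_k$ and is less than $1$ outside the closed unit ball. Hence $\|Ae_k\|\le1$ for all $k$. By the equality case of Hadamard's inequality, $A$ is orthogonal. Consequently $\Lambda(A\theta)=\Lambda(\theta)$.

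The local minima of $\tr\Lambda$ with value $\tr C_j$ form the set $\pm\cG x_j$, so $A$ preserves this set. If $-I\in\cG$, the set is $\cG x_j$. If $-I\notin\cG$, then $\Lambda=C_j$ on $\cG x_j$ and $\Lambda=\overline{C_j}\ne C_j$ on $-\cG x_j$. In both cases $A\cG x_j=\cG x_j$ for all $j$. Thus $A\in\cG$, and $A^*=A^{-1}\in\cG$.
\end{proof}

\subsection{On the characterization of $\GG(E,H)$}

We can now state the main result. It concerns the groups themselves, and not only their conjugacy classes.

\begin{theorem}\label{t:main}
Let $m,n\ge1$, and let $(E,H)$ satisfy \eqref{e:eig}. A pair $(\cG,\cR)$ belongs to $\GG(E,H)$ if and only if $\cG$ is compact, maximal and normalized by $E$, $\cR$ is classical and normalized by $H$, and the blocks of $(\cR,H)$ satisfy the applicable one of the following conditions.
\begin{itemize}
\item[(i)] If $m\ge2$ and $-I\notin\cG$: some block is nontrivial.
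\item[(ii)] If $m\ge2$, $-I\in\cG$ and $\cG\not\cong O(m)$: all blocks with $d_j=1$ are trivial.
\item[(iii)] If $m\ge1$ and $\cG\cong O(m)$: all blocks are balanced, and \eqref{e:distinct} holds.
\item[(iv)] If $m=1$ and $\cG=\{1\}$: all blocks are weakly balanced, some block is nontrivial, and \eqref{e:distinct} holds.
\end{itemize}
Every such pair is attained by an OFBF whose spectral density is smooth and positive definite on $\R^m\setminus\{0\}$.
\end{theorem}
\begin{proof}
We have seen that the conditions preceding (i)--(iv) are necessary, so assume them. By Lemma \ref{l:comm} we may replace $(E,H)$ by $(E_0,H_0)$. We use the coordinates \eqref{e:classical}. If $\Gr(X)=\cR$, then the real and imaginary parts of $F$ take values in $\cA$. By Lemma \ref{l:stab}, the set $\cS$ of these values has $\alg(\cS)=\cA$.

If all blocks are trivial, $\cA$ has no nonzero skew-symmetric element. Then $F$ is real, and $-I\in\Gd(X)$ by \eqref{e:rev}. On the other hand, if $-I\in\Gd(X)$, then $\cS$ consists of symmetric matrices. Their components in a block with $d_j=1$ are real numbers, so $\alg(\cS)=\cA$ forces $\F_j=\R$. This proves necessity in (i) and (ii), and the need for a nontrivial block in (iv). Sufficiency in (i) and (ii) is Proposition \ref{p:aniso}.

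In (iii), take coordinates with $\cG=O(m)$. In both (iii) and (iv), $E$ is then a positive scalar. Dividing both exponents by it does not affect the conditions, so let $E=I$. Suppose that $X$ has symmetry groups $(\cG,\cR)$. By \eqref{e:hom}, the measure $\|x\|^HF(dx)\|x\|^{H^*}$ on $\R^m\setminus\{0\}$ is invariant under $\cG$ and under dilations. These maps act transitively on $\R^m\setminus\{0\}$ in (iii), and on each half-line in (iv). By uniqueness of invariant measures, $F$ has the density
\begin{equation}\label{e:radial}
f(x)=\|x\|^{-m}\,\|x\|^{-H}\Delta\,\|x\|^{-H^*}
\end{equation}
for a positive semidefinite $\Delta\in\cA+i\cA$. In (iii), $\Delta$ is real. In (iv), $\Delta$ is to be replaced by $\overline\Delta$ for $x<0$. The range group of \eqref{e:radial} is $\Stab(\cS_H(\Delta))$, so $\Delta$ generates $\cA$. The remaining conditions now follow from (G2) and Proposition \ref{p:many}.

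Conversely, under these conditions Proposition \ref{p:many} gives a generating $\Delta$, in $\cP_0$ for (iii) and in $\cP$ for (iv). In (iv) we can take $\Omega\ne0$, by (G1) and because some block is nontrivial. Then \eqref{e:radial} defines a regular OFBF with range group $\cR$. In (iii), its domain group is compact and contains $O(m)$, so it equals $O(m)$. In (iv), it is a compact subgroup of $GL(1,\R)$ that does not contain $-1$, so it is trivial.
\end{proof}

Letting the exponents vary, we obtain the extension of Didier et al.\ (2018, Theorem 3.1) to all dimensions.

\begin{corollary}\label{c:union}
A pair $(\cG,\cR)$ belongs to $\GG(E,H)$ for some $(E,H)$ satisfying \eqref{e:eig} if and only if $\cG$ is compact and maximal, $\cR$ is classical, and the following holds in \eqref{e:classical}. If $-I\notin\cG$, then $(\F_j,d_j)\ne(\R,1)$ for some $j$. If $-I\in\cG$, then $\F_j=\R$ whenever $d_j=1$.
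\end{corollary}
\begin{proof}
Necessity is contained in Theorem \ref{t:main}. For sufficiency, take $E=I$. Let the $H_j$ be diagonal, with generic entries whose real parts lie in $(0,1)$, real if $\F_j=\R$ and complex otherwise. Then \eqref{e:distinct} holds and all parts of $w(H_j)$ equal $1$. Every block is weakly balanced, and every block with $d_j\ge2$ is balanced.
\end{proof}

\begin{example}
Let $E=I$, $\R^n=\F^d$ and $\cR=U(1,\F)$. Let $H=\operatorname{diag}(h_1,\dots,h_d)$, with $d\ge2$ distinct entries in $(0,1)$. Then $(\cG,\cR)\in\GG(I,H)$ for every compact maximal $\cG\not\cong O(m)$. The pair $(O(m),\cR)$ occurs for all $d\geq 2$ when $\F=\R$, exactly for $d\ge3$ when $\F=\C$, and exactly for $d\ge4$ when $\F=\HH$. The failure for $\HH^3$ is the exceptional type $(2,2,2)$.
\end{example}

\begin{remark}\label{r:critical}
Every OFBF satisfies $\mathbb E\|X(t)\|^2\le C(1+\|t\|^2)$. With properness, this gives $\|c^H\|\le C_t(1+\|c^Et\|)$ for $t\ne0$, and hence $\max\Re\eig(H)\le\min\Re\eig(E)$. So \eqref{e:eig} excludes only the case of equality. We do not classify that case, and Theorem \ref{t:main} does not extend to it. For example, identify $\R^2$ with $\C$ and let $X(t)=\zeta t$, where $\zeta$ is a standard complex Gaussian variable. This is an OFBF with $E=H=I$. Its paths are complex-linear, so its symmetries are complex-linear, and both groups equal $SO(2)$. That group is not maximal.
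\end{remark}

\subsection{Applications and complements}

\subsubsection{On dimension $(2,2)$}

Let $\cC_\nu$ and $\cD_\nu$ be the rotation group of order $\nu$ and the dihedral group of order $2\nu$ in $O(2)$. Up to conjugacy, the compact maximal groups in the plane are $\cC_\nu$, $\cD_\nu$ and $O(2)$. The classical groups are $\cC_2$, $\cD_2$, $SO(2)$ and $O(2)$, with commutants $M(2,\R)$, $\R\oplus\R$, $\C$ and $\R$. A matrix normalizes a finite group exactly when it commutes with it. It normalizes $SO(2)$ or $O(2)$ exactly when its symmetric part is scalar. This gives Table \ref{tab:22}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}\hline
form of the exponent & $\cG$, given $E$ & $\cR$, given $H$\\\hline
scalar & $\cC_\nu$, $\cD_\nu$, $O(2)$ & $\cC_2$, $\cD_2$, $SO(2)$, $O(2)$\\
nonreal eigenvalues & $\cC_\nu$, $O(2)$ & $\cC_2$, $SO(2)$, $O(2)$\\
distinct real eigenvalues & $\cC_1$, $\cC_2$, $\cD_1$, $\cD_2$ & $\cC_2$, $\cD_2$\\
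one Jordan block & $\cC_1$, $\cC_2$ & $\cC_2$\\\hline
\end{tabular}
\caption{Candidate groups in dimension $(2,2)$, up to conjugacy. The rows for $E$ and $H$ are chosen separately.}\label{tab:22}
\end{table}

By Theorem \ref{t:main}, a combination from the table occurs if and only if it obeys three rules:
\begin{itemize}
\item if $\cR\cong\cD_2$ or $O(2)$, then $-I\in\cG$;
\item if $\cR\cong SO(2)$, then $-I\notin\cG$;
\item if $H$ is scalar and $\cG\cong O(2)$, then $\cR\cong O(2)$.
\end{itemize}
The first two rules are those of Didier et al.\ (2018).

\subsubsection{On the identifiability of the range exponent}

A field is \emph{isotropic} if its domain group is $O(m)$. For $m=1$ this means time reversibility. Given $E$, the range exponents of $X$ form the set $H+T(\Gr(X))$ (Didier et al.\ (2017), Theorem 2.4). So $H$ is unique exactly when the range group is finite.

\begin{corollary}
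Let the eigenvalues of $H\in M(n,\R)$ have real parts in $(0,1)$, and let $w_{\max}$ be their largest geometric multiplicity. Consider the isotropic OFBFs on $\R^m$ with exponents $(I,H)$.
\begin{itemize}
\item[(i)] For $n\ge3$, one of them has range group $\{\pm I\}$ if and only if $w_{\max}\le n/2$ and the minimal polynomial of $H$ has degree at least three.
\item[(ii)] One of them has $H$ as its only range exponent, given $E=I$, if and only if $w_{\max}\le(n+1)/2$.
\end{itemize}
\end{corollary}
\begin{proof}
Part (i) is Theorem \ref{t:main}(iii) for the single block $(\R,n,H)$.

A classical group is finite exactly when all $\F_j=\R$ and all $k_j=1$. So (ii) asks when $H$ is similar to a direct sum of balanced real blocks satisfying \eqref{e:distinct}. In such a sum, an eigenvalue occurs in at most one trivial block, and has geometric multiplicity at most $d_j/2$ in each other block. Hence $w_{\max}\le(n+1)/2$.

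Conversely, suppose that $w_{\max}\le n/2$. Then $H$ is balanced, or else $w(H)=(n/2,n/2)$. In the latter case $H$ is similar to a sum of nonscalar real $2\times2$ blocks. If $w_{\max}=(n+1)/2$, the corresponding eigenvalue is real and has a Jordan block of size one. Split off that block, and apply the previous case to what remains, if anything.
\end{proof}

\subsubsection{On non-Gaussian fields}

Apart from compactness and normalization, every restriction in Theorem \ref{t:main} is caused by Gaussianity. To show this we use a Poisson superposition of rescaled pulses, a construction in the tradition of Cioczek-Georges and Mandelbrot (1995) and Chi (2001).

\begin{theorem}\label{t:poisson}
Let $(E,H)$ satisfy \eqref{e:eig}. There is an o.s.s.\ field with stationary increments, exponents $(E,H)$ and symmetry groups $(\cG,\cR)$ if and only if $\cG$ and $\cR$ are compact, $E$ normalizes $\cG$ and $H$ normalizes $\cR$. The field can be taken to have mean zero and finite variance.
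\end{theorem}
\begin{proof}
Only sufficiency needs proof. By Lemma \ref{l:comm}, we may assume that $E$ commutes with $\cG$ and $H$ with $\cR$.

Take finitely many open balls in $\R^m$ with disjoint closures, distinct radii and affinely spanning centers. Let $\phi=\sum_k\phi_kv_k$, where $\phi_k\ge0$ is smooth and positive exactly on the $k$th ball, and the nonzero vectors $v_k$ span $\R^n$. For invertible $A$ and $B$,
\begin{equation}\label{e:rigid}
B\phi(A\,\cdot+y)=\phi\quad\Longrightarrow\quad A=I,\ y=0,\ B=I.
\end{equation}
Indeed, the affine map permutes the balls, so it preserves volume. It therefore maps each ball to itself and fixes each center. Thus it is the identity, and then $Bv_k=v_k$ for all $k$.

For $u=(r,y,A,B)\in(0,\infty)\times\R^m\times\cG\times\cR$, put
\[
\psi_u(t)=r^HB\{\phi(r^{-E}At+y)-\phi(y)\},\qquad \mu(du)=r^{-1}dr\,dy\,dA\,dB,
\]
where $dA$ and $dB$ are Haar measures. By \eqref{e:eig},
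\[
\int\|\psi_u(t)\|^2\mu(du)\le C\int_0^\infty\|r^H\|^2\min(1,\|r^{-E}t\|^2)\frac{dr}r<\infty,
\]
and the bound tends to $0$ as $t\to0$. Let $X(t)=\int\psi_u(t)\widetilde\Pi(du)$, where $\widetilde\Pi$ is a compensated Poisson measure with intensity $\mu$.

The substitutions $y\mapsto y+r^{-E}Ah$ and $r\mapsto r/c$ preserve $\mu$. They show that $X$ has stationary increments and satisfies \eqref{e:oss}. The bound above then gives stochastic continuity. Invariance of Haar measure gives $\cG\subseteq\Gd(X)$ and $\cR\subseteq\Gr(X)$. If $v^*X(t)$ has variance zero and $t\ne0$, then some function $v^*r^HB\phi$ is both periodic and compactly supported. It vanishes, so $v=0$. Thus $X$ is proper.

Suppose that $\{B_0X(A_0t)\}\eqL\{X(t)\}$, with $A_0$ and $B_0$ invertible. Consider the images of $\mu$ in $(\R^n)^{\mathbb Q^m}$ under $u\mapsto\psi_u$ and $u\mapsto B_0\psi_u(A_0\,\cdot)$. On each set $\{z:\|z(t)\|>\varepsilon\}$ they are finite. There they have the same finite-dimensional marginals, by uniqueness of L\'evy measures. Neither charges the zero function, so they are equal. The first is carried by the $\sigma$-compact set of all $\psi_u$. Hence $B_0\psi_u(A_0t)=\psi_{u'}(t)$ for some $u,u'$ and all rational $t$, and by continuity for all $t$.

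Letting $\|t\|\to\infty$ shows that the constant terms on the two sides agree. Now \eqref{e:rigid} gives
\[
r^{-E}AA_0=(r')^{-E}A',\qquad B_0r^HB=(r')^HB'.
\]
Thus $A_0\in c^{-E}\cG$ and $B_0\in c^H\cR$, where $c=r'/r$. If $A_0=I$ or $B_0=I$, taking determinants gives $c=1$. Therefore $\Gd(X)=\cG$ and $\Gr(X)=\cR$.
\end{proof}

\appendix
\section{An auxiliary result}

The following lemma turns the dimension count in Proposition \ref{p:one} into an exact criterion. Part (i) is the standard counting argument, and part (ii) follows from the slice theorem.

\begin{lemma}\label{l:inv}
Let a second countable Lie group $Z$, with Lie algebra $\fz$, act linearly on a finite-dimensional space $L$. Suppose that it acts properly on a nonempty invariant open convex set $\cQ\subseteq L$. For an involution $g\in Z$, let $L^\pm$ and $\fz^\pm$ be its $(\pm1)$-eigenspaces, and put $\kappa(g)=\dim L^--\dim\fz^-$.
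\begin{itemize}
\item[(i)] If $\kappa(g)>0$ for all involutions, then the points fixed by some involution form a null set.
\item[(ii)] If the points with trivial stabilizer are dense in $\cQ$, then $\kappa(g)>0$ for all involutions.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $g'$ is an involution close to $g$, write $g'g=\exp\xi$ with $\xi$ small. Conjugation by $g$ inverts $g'g$, so $\operatorname{Ad}(g)\xi=-\xi$ and $g'=\exp(\xi/2)\,g\exp(-\xi/2)$. Thus conjugacy classes are open in the set of involutions, and there are countably many of them.

Let $Z_g$ be the centralizer of $g$. Its Lie algebra is $\fz^+$. The points fixed by some conjugate of $g$ form a smooth image of the manifold $Z\times_{Z_g}L^+$. This manifold has dimension $\dim\fz^-+\dim L^+=\dim L-\kappa(g)$, so the image is null.

(ii) By convexity, $g$ fixes a point of $\cQ$. Among its fixed points choose one whose stabilizer $\cK$ is minimal under inclusion. This is possible because stabilizers are compact Lie groups. Let $\mathfrak k$ be the Lie algebra of $\cK$. As an orthogonal representation of $\cK$, we have $L=(\fz/\mathfrak k)\oplus V$ for some $V$. By the slice theorem for proper actions (Palais (1961)), a neighborhood of the orbit is equivariantly diffeomorphic to $Z\times_{\cK}V$. The stabilizer of $v\in V$ is its stabilizer $\cK_v$ in $\cK$.

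By minimality, every $v\in V$ that is fixed by $g$ is fixed by $\cK$. Hence $V^+$ is the fixed space of $\cK$, and its orthogonal complement $V^-$ is $\cK$-invariant. By density, some $v\in V$ has trivial stabilizer, and so does its component in $V^-$. This component is nonzero, since $g\in\cK$. Its orbit has dimension $\dim\cK$ and lies in a sphere of $V^-$. Therefore $\dim V^->\dim\cK$, and
\[
\dim L^-=\dim\fz^--\dim\mathfrak k^-+\dim V^->\dim\fz^-.\qedhere
\]
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Andreev, E. M., Vinberg, E. B. and Elashvili, A. G. (1967), Orbits of greatest dimension in semi-simple linear Lie groups, \emph{Funct. Anal. Appl.} 1, 257--261.
\item Baek, C., Didier, G. and Pipiras, V. (2014), On integral representations of operator fractional Brownian fields, \emph{Statist. Probab. Lett.} 92, 190--198.
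\item Chi, Z. (2001), Construction of stationary self-similar generalized fields by random wavelet expansion, \emph{Probab. Theory Related Fields} 121, 269--300.
\item Cioczek-Georges, R. and Mandelbrot, B. B. (1995), A class of micropulses and antipersistent fractional Brownian motion, \emph{Stochastic Process. Appl.} 60, 1--18.
\item Didier, G., Meerschaert, M. M. and Pipiras, V. (2017), Exponents of operator self-similar random fields, \emph{J. Math. Anal. Appl.} 448, 1450--1466. Numbering as in arXiv:1608.04650.
\item Didier, G., Meerschaert, M. M. and Pipiras, V. (2018), Domain and range symmetries of operator fractional Brownian fields, \emph{Stochastic Process. Appl.} 128, 39--78. Numbering as in arXiv:1609.01007.
\item Didier, G. and Pipiras, V. (2011), Integral representations and properties of operator fractional Brownian motions, \emph{Bernoulli} 17, 1--33.
\item Didier, G. and Pipiras, V. (2012), Exponents, symmetry groups and classification of operator fractional Brownian motions, \emph{J. Theoret. Probab.} 25, 353--395. Numbering as in arXiv:1101.4563.
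\item Gantmacher, F. R. (1959), \emph{The Theory of Matrices}, Vol.\ I, Chelsea, New York.
\item Hsin, C.-I. (2000), Finite matrices similar to irreducible ones, \emph{Taiwanese J. Math.} 4, 457--477.
\item Hudson, W. N. and Mason, J. D. (1982), Operator-self-similar processes in a finite-dimensional space, \emph{Trans. Amer. Math. Soc.} 273, 281--297.
\item Kac, V. G. (1980), Infinite root systems, representations of graphs and invariant theory, \emph{Invent. Math.} 56, 57--92.
\item Li, Y. and Xiao, Y. (2011), Multivariate operator-self-similar random fields, \emph{Stochastic Process. Appl.} 121, 1178--1200.
\item Meerschaert, M. M. and Veeh, J. A. (1995), Symmetry groups in $d$-space, \emph{Statist. Probab. Lett.} 22, 1--6.
\item Murota, K., Kanno, Y., Kojima, M. and Kojima, S. (2010), A numerical algorithm for block-diagonal decomposition of matrix $*$-algebras with application to semidefinite programming, \emph{Japan J. Indust. Appl. Math.} 27, 125--160.
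\item Palais, R. S. (1961), On the existence of slices for actions of non-compact Lie groups, \emph{Ann. of Math.} 73, 295--323.
\item Zhang, F. (1997), Quaternions and matrices of quaternions, \emph{Linear Algebra Appl.} 251, 21--57.
\end{list}

\end{document}
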